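\documentclass[11pt,a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage[abbrev]{amsrefs}

\renewcommand{\div}{\operatorname{div}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\N}{{\mathbb N}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cC}{\mathcal{C}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diam}{diam}
\newcommand{\dif}{\,\mathrm{d}}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}

\numberwithin{equation}{section}

\title[Removable sets for the divergence by separation]{Removable sets for the divergence of continuous vector fields by a separation argument}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
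We give a short proof of the theorem, due to Ponce and to de~Valeriola and Moonens, that a closed subset of \(\R^N\) is removable for the divergence of continuous vector fields exactly when its \(\cH^{N-1}\) measure is \(\sigma\)-finite.
The singular vector field is found by separating a test function from a convex cone of \(BV\) functions.
No gauge function, Frostman measure or solvability criterion for the divergence equation is needed.
\end{abstract}

\maketitle

\section{Introduction and main results}

Let \(S \subset \R^N\) be a closed set, with \(N \ge 1\).
Must a continuous vector field \(V : \R^N \to \R^N\) that satisfies
\[
\div V = 0 \quad \text{in \(\R^N \setminus S\)}
\]
in the sense of distributions be divergence free in the whole space?
When this is so, \(S\) is called \(C^0\) removable.
Let us say for short that a set is \emph{\(\sigma\)-finite} if it is a countable union of sets of finite Hausdorff outer measure \(\cH^{N-1}\).
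Our aim is a simple proof of the following:

\begin{theorem}
\label{thmRemovable}
The \(C^0\) removable closed subsets of \(\R^N\) are exactly the \(\sigma\)-finite ones.
\end{theorem}

The sufficiency of \(\sigma\)-finiteness is due to de~Valeriola and Moonens \cite{dVM}*{Theorem~12}, and its necessity to Ponce \cite{Ponce}*{Theorem~1.1}.
We prove both in Section~\ref{sectionRemovable}.

Ponce's proof of the necessity, the only one known to us, combines four theorems.
If \(S\) is not \(\sigma\)-finite, a theorem of Besicovitch and Rogers \cites{Besicovitch56,Rogers} gives a gauge \(h(r) = o(r^{N-1})\) for which \(S\) has positive Hausdorff measure.
Frostman's lemma \cite{Frostman} then gives a nonzero measure \(\mu\) on \(S\) with \(\mu(B(x;r)) \le h(r)\).
By a theorem of Phuc and Torres \cite{PT}*{Theorem~4.5}, \(\mu\) is a strong charge.
Finally, by a theorem of De~Pauw and Pfeffer \cite{DPP}*{Theorem~4.8}, every strong charge is the divergence of a continuous vector field.

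\medskip

We use none of these results, and we do not construct a measure beforehand.
Instead we consider the cone of \(BV\) functions that are nonpositive on \(S\) outside a \(\sigma\)-finite set.
If \(S\) is not \(\sigma\)-finite, some test function lies outside this cone, and a weak* continuous functional that separates the two is the divergence we are looking for.

By the Krein--\v{S}mulian theorem, we only have to check that the cone is closed under limits of sequences.
This follows from the next statement, in which \(\overline{u}\) is the approximate upper limit of \(u\), defined in \eqref{eqUpperLimit}.

\begin{proposition}
\label{propLimit}
If \((u_n)_{n \in \N}\) is bounded in \(BV(\R^N)\) and converges almost everywhere to \(u\), then
\[
\overline{u} \le \sup_{n \in \N} \overline{u}_n \quad \text{outside a \(\sigma\)-finite set.}
\]
\end{proposition}

The proof, in Section~\ref{sectionLimit}, is a short stopping time argument based on the coarea formula and the Poincar\'e inequality.
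It adapts the usual proof of Gustin's boxing inequality \cite{Gustin}.
The phenomenon itself is familiar from thin obstacle problems, where a limit may violate the constraint at an \((N-1)\)-dimensional cost \cites{DGCP,CDLP}.
In a related result, Beck and Lahti \cite{BL}*{Theorem~1.1} obtain pointwise convergence of a subsequence outside a set of dimension at most \(N-1\).

The duality between \(BV\) functions and divergences of continuous vector fields is also well known; see \cite{AFP}*{Remark~3.12} and \cites{DPP,Bouafia}.
What appears to be new is its application to the cone above.

\medskip

A different choice of cone gives the decomposition theorem of \cite{Ponce}*{Theorem~1.4}:

\begin{theorem}
\label{thmDecomposition}
Let \(\mu\) be a finite signed measure in \(\R^N\) that vanishes on all Borel sets of finite \(\cH^{N-1}\) measure, and let \(\epsilon > 0\).
Then \(\mu = \div V + f\) for some continuous vector field \(V\) and some function \(f\) with \(\norm{f}_{L^1(\R^N)} \le \epsilon\).
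\end{theorem}

This by-product is proved in Section~\ref{sectionDecomposition} and plays no role in the proof of Theorem~\ref{thmRemovable}.


\section{Proof of Theorem~\ref{thmRemovable}}
\label{sectionRemovable}

The necessity has two ingredients: Proposition~\ref{propLimit} and a separation theorem.
We begin with some notation.

For \(A \subset \R^N\) and \(\delta > 0\), let \(\cH^{N-1}_\delta(A)\) be the infimum of \(\sum_j (\diam A_j)^{N-1}\) over the countable coverings of \(A\) by nonempty sets \(A_j\) of diameter at most \(\delta\).
We set \(\cH^{N-1}(A) = \sup_{\delta > 0} \cH^{N-1}_\delta(A)\).
This is comparable to the spherical measure used in \cite{Ponce}, so the \(\sigma\)-finite sets are the same.

A dyadic cube is a set \(2^{-k}(z + [0,1)^N)\) with \(k \in \N\) and \(z \in \Z^N\).
We denote by \(Q_k(x)\) the dyadic cube of side \(2^{-k}\) that contains \(x\).
For a measurable set \(E\) and a cube \(Q\), let
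\[
d(E, Q) = \frac{\abs{E \cap Q}}{\abs{Q}}.
\]
The (dyadic) approximate upper limit of a measurable function \(u\) at \(x\) is
\begin{equation}
\label{eqUpperLimit}
\overline{u}(x) = \inf\Big\{ t \in \R : \lim_{k \to \infty} d\big(\{u > t\}, Q_k(x)\big) = 0 \Big\} \in [-\infty, +\infty].
\end{equation}
If \(u\) is continuous, then \(\overline{u} = u\).
Moreover, for \(a, b \in \R\) and \(\alpha, \beta \ge 0\),
\begin{equation}
\label{eqSublinear}
\overline{u}(x) \le a \ \text{ and } \ \overline{v}(x) \le b
\quad \text{imply} \quad
\overline{\alpha u + \beta v}(x) \le \alpha a + \beta b,
\end{equation}
because \(\{\alpha u + \beta v > \alpha s + \beta t\} \subset \{u > s\} \cup \{v > t\}\).

The space \(BV(\R^N)\) consists of the functions \(u \in L^1(\R^N)\) whose distributional gradient \(Du\) is a finite measure, with the norm \(\norm{u}_{L^1(\R^N)} + \abs{Du}(\R^N)\).
By Rellich's theorem \cite{AFP}*{Theorem~3.23}, a bounded sequence in \(BV(\R^N)\) has a subsequence that converges in \(L^1_{\mathrm{loc}}\) and almost everywhere to an element of \(BV(\R^N)\).

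\medskip

The separation theorem we need is the textbook combination of the Krein--\v{S}mulian theorem \cite{Conway}*{Section~V.12} with the Hahn--Banach theorem.
Its proof is recalled at the end of this section.

\begin{proposition}
\label{propSeparation}
Let \(X\) be a separable real Banach space, and let \(\cC \subset X^*\) be a convex cone that contains \(0\) and the limits of its weak* convergent sequences.
For every \(\psi \in X^* \setminus \cC\) there exists \(\xi \in X\) such that
\[
\langle \psi, \xi \rangle > 0
\quad \text{and} \quad
\langle u, \xi \rangle \le 0 \ \text{ for every \(u \in \cC\).}
\]
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thmRemovable}: necessity]
Assume that \(S\) is not \(\sigma\)-finite.
Let \(X\) be the space of continuous maps \((g, W) : \R^N \to \R \times \R^N\) that vanish at infinity, with the uniform norm.
The pairing
\begin{equation}
\label{eqPairing}
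\langle u, (g, W) \rangle = \int_{\R^N} g u \dif x - \int_{\R^N} W \cdot \mathrm{d} Du
\end{equation}
identifies \(BV(\R^N)\) with a subspace of \(X^*\), with an equivalent norm.
By \eqref{eqSublinear}, the set
\[
\cC = \big\{ u \in BV(\R^N) : S \cap \{\overline{u} > 0\} \text{ is \(\sigma\)-finite} \big\}
\]
is a convex cone.

Let \((u_n)_{n \in \N}\) be a sequence in \(\cC\) that converges weakly* in \(X^*\).
By the uniform boundedness principle it is bounded in \(BV(\R^N)\), so a subsequence converges in \(L^1_{\mathrm{loc}}\) and almost everywhere to some \(u \in BV(\R^N)\).
Testing with smooth compactly supported pairs \((g, W)\), which are dense in \(X\), we see that \(u\) is the weak* limit.
By Proposition~\ref{propLimit}, \(S \cap \{\overline{u} > 0\}\) is covered by the sets \(S \cap \{\overline{u}_n > 0\}\) and one more \(\sigma\)-finite set.
Hence \(u \in \cC\).

Take a ball \(B\) such that \(S \cap B\) is not \(\sigma\)-finite, and \(\psi \in C_c^\infty(\R^N)\) with \(\psi = 1\) on \(B\).
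Then \(\psi \notin \cC\).
Let \(\xi = (g, W)\) be given by Proposition~\ref{propSeparation}.
The vector field
\begin{equation}
\label{eqField}
V(x) = W(x) + \bigg( \int_0^{x_1} g(t, x_2, \dots, x_N) \dif t \bigg) e_1
\end{equation}
is continuous and satisfies \(\div V = g + \div W\), that is,
\[
\langle \div V, \varphi \rangle = \langle \varphi, \xi \rangle
\quad \text{for every \(\varphi \in C_c^\infty(\R^N)\).}
\]
If \(\varphi\) vanishes on \(S\), then \(\pm\varphi \in \cC\), so this number is zero.
For \(\varphi = \psi\) it is positive.
Thus \(\div V\) vanishes in \(\R^N \setminus S\) but not in \(\R^N\).
\end{proof}

Since \(\cC\) contains every nonpositive test function, \(\div V\) is in fact a positive measure supported in \(S\), as in \cite{Ponce}.

For the sufficiency we follow Besicovitch's covering argument for continuous holomorphic functions \cite{Besicovitch31}.
The cutoff functions are ordered by size, an idea taken from Harvey and Polking \cite{HP}.

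\begin{proof}[Proof of Theorem~\ref{thmRemovable}: sufficiency]
Assume that \(S\) is \(\sigma\)-finite, and let \(V\) be a continuous vector field with \(\div V = 0\) in \(\R^N \setminus S\).
Fix \(\varphi \in C_c^\infty(\R^N)\) and \(\epsilon > 0\).
We may suppose that the compact set \(K = S \cap \supp \varphi\) is not empty.
The quantity
\[
\omega(r) = \sup\big\{ \abs{V(y) - V(x)} : x \in K,\ \abs{y - x} \le 2r \big\}
\]
tends to zero with \(r\).

Write \(K = \bigcup_{k \ge 1} A_k\) with \(\cH^{N-1}(A_k) < +\infty\).
For each \(0 < \delta \le 1\), the set \(A_k\) can be covered by open balls centered in \(K\), with radii \(r_j \le \delta\) and with \(\sum_j r_j^{N-1}\) bounded independently of \(\delta\).
For \(\delta\) small, depending on \(k\), we thus have \(\sum_j \omega(r_j) r_j^{N-1} \le 2^{-k} \epsilon\).
From all these balls we extract a finite covering \(B(x_1; r_1), \dots, B(x_m; r_m)\) of \(K\), numbered so that \(1 \ge r_1 \ge \dots \ge r_m\).
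Then
\[
\sum_{i=1}^m \omega(r_i) r_i^{N-1} \le \epsilon.
\]

Let \(\eta_i(x) = \min\{1, (2 - \abs{x - x_i}/r_i)^+\}\) and \(\zeta_0 = 0\), and set
\[
\zeta_i = \max\{\eta_1, \dots, \eta_i\},
\qquad
\varphi_i = (\zeta_i - \zeta_{i-1}) \varphi.
\]
By the ordering of the radii, \(\zeta_i\) and \(\zeta_{i-1}\) are \(1/r_i\)-Lipschitz.
Hence \(\abs{\nabla \varphi_i} \le C/r_i\), with \(C\) depending only on \(\varphi\).
Also, \(\varphi_i\) vanishes outside \(B(x_i; 2r_i)\).

The function \(\varphi - \sum_i \varphi_i = (1 - \zeta_m)\varphi\) is Lipschitz with compact support in \(\R^N \setminus S\).
By mollification, it is an admissible test function for the equation satisfied by \(V\).
Since each \(\nabla \varphi_i\) has integral zero, we get
\[
\bigg\lvert \int_{\R^N} V \cdot \nabla \varphi \bigg\rvert
= \bigg\lvert \sum_{i=1}^m \int_{\R^N} \big(V - V(x_i)\big) \cdot \nabla \varphi_i \bigg\rvert
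\le C' \sum_{i=1}^m \omega(r_i) r_i^{N-1}
\le C' \epsilon,
\]
where \(C' = C \abs{B(0; 2)}\).
Letting \(\epsilon \to 0\), we conclude that \(\div V = 0\) in \(\R^N\).
\end{proof}

For completeness, here is the classical argument behind the separation theorem.

\begin{proof}[Proof of Proposition~\ref{propSeparation}]
The cone \(\cC\) is norm closed.
After multiplying \(\psi\) by a large constant, we may assume that all elements of \(D = \psi - \cC\) have norm greater than \(1\).
Closed balls of \(X^*\) are weak* compact and metrizable, so the sets \(D_n = \{v \in D : \norm{v} \le n\}\) are weak* compact.

We choose inductively, for \(n \ge 1\), a finite set \(F_n \subset X\) of vectors of norm at most \(1/n\) so that the open half-spaces \(\{v : \langle v, y \rangle > 1\}\), with \(y \in F_1 \cup \dots \cup F_n\), cover \(D_{n+1}\).
This is possible because the part of \(D_{n+1}\) not yet covered is compact and its elements have norm greater than \(n\).
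List all these vectors in a sequence \(y_j \to 0\), adding zeros if necessary.

The map \(v \mapsto (\langle v, y_j \rangle)_j\) sends \(D\) onto a convex subset of \(c_0\) that misses the open unit ball.
By the Hahn--Banach theorem, there is \((a_j)_j \in \ell^1\) with \(\sum_j a_j \langle v, y_j \rangle \ge 1\) for all \(v \in D\).
The vector \(\xi = \sum_j a_j y_j\) therefore satisfies \(\langle u, \xi \rangle \le \langle \psi, \xi \rangle - 1\) for all \(u \in \cC\).
Since \(\cC\) is a cone containing \(0\), both inequalities follow.
\end{proof}


\section{A Hausdorff estimate for limits of \(BV\) functions}
\label{sectionLimit}

We now prove Proposition~\ref{propLimit}, using two standard facts.
The first is the coarea formula \cite{AFP}*{Theorem~3.40}: for \(v \in BV(\R^N)\),
\begin{equation}
\label{eqCoarea}
\int_{\R} \abs{D\chi_{\{v > t\}}}(\R^N) \dif t = \abs{Dv}(\R^N).
\end{equation}
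The second is the Poincar\'e inequality on a cube \(Q\) \cite{AFP}*{Theorem~3.44}, written for the characteristic function of a set \(E\) of finite perimeter:
\begin{equation}
\label{eqPoincare}
d(E, Q) \big(1 - d(E, Q)\big) (\diam Q)^{N-1} \le C_N \abs{D\chi_E}(Q).
\end{equation}
Recall also that, in any family of dyadic cubes, the maximal ones are disjoint and have the same union as the family.

At an exceptional point, a suitable level set of \(u_n\) fills a definite fraction of some small cube and yet has density zero.
The idea is to apply \eqref{eqPoincare} at the last scale before the density drops.

\begin{proof}[Proof of Proposition~\ref{propLimit}]
Given rational numbers \(a < b\) and \(0 < \theta < 1\), let \(E = \{u > b\}\) and
\[
A = \Big\{ x \in \R^N : \sup_{n \in \N} \overline{u}_n(x) \le a \ \text{ and } \ \limsup_{k \to \infty} d(E, Q_k(x)) > \theta \Big\}.
\]
Every point at which \(\overline{u} > \sup_n \overline{u}_n\) belongs to one of these countably many sets.
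It thus suffices to show that \(\cH^{N-1}(A) < +\infty\).

Let \(M = \sup_n \abs{Du_n}(\R^N)\).
By \eqref{eqCoarea}, there are levels \(t_n \in (a, b)\) such that the sets \(E_n = \{u_n > t_n\}\) satisfy
\[
\abs{D\chi_{E_n}}(\R^N) \le \frac{M}{b - a}.
\]
Given \(\delta > 0\), consider the dyadic cubes \(Q\) with \(\diam Q \le \delta\) and \(d(E, Q) > \theta\), and let \(\mathcal{Q}\) be the family of the maximal ones.
These cubes are disjoint and cover \(A\).

Fix \(Q \in \mathcal{Q}\).
Since \(t_n < b\), we have \(\chi_E \le \liminf_n \chi_{E_n}\) almost everywhere.
By Fatou's lemma, \(d(E_n, Q) > \theta\) for every sufficiently large \(n\).
Fix such an \(n\), and let \(x \in A \cap Q\).
Since \(t_n > a \ge \overline{u}_n(x)\), the densities \(d(E_n, Q_k(x))\) tend to zero as \(k \to \infty\).
Hence there is a smallest dyadic cube \(R\) such that
\[
x \in R \subset Q \quad \text{and} \quad d(E_n, R) > \theta.
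\]
In the child of \(R\) that contains \(x\), the density of \(E_n\) is at most \(\theta\).
Therefore \(1 - d(E_n, R) \ge 2^{-N}(1 - \theta)\), and \eqref{eqPoincare} gives
\[
(\diam R)^{N-1} \le C \abs{D\chi_{E_n}}(R),
\quad \text{where } C = \frac{2^N C_N}{\theta(1 - \theta)}.
\]
As \(x\) varies, the maximal cubes among these \(R\) are disjoint, lie in \(Q\) and cover \(A \cap Q\).
Thus, for every sufficiently large \(n\),
\[
\cH^{N-1}_\delta(A \cap Q) \le C \abs{D\chi_{E_n}}(Q).
\]

Summing over \(\mathcal{Q}\) and using Fatou's lemma for series, we obtain
\[
\cH^{N-1}_\delta(A)
\le C \sum_{Q \in \mathcal{Q}} \liminf_{n \to \infty} \abs{D\chi_{E_n}}(Q)
\le C \liminf_{n \to \infty} \abs{D\chi_{E_n}}(\R^N)
\le \frac{C M}{b - a}.
\]
This bound does not depend on \(\delta\), so \(\cH^{N-1}(A) < +\infty\).
\end{proof}

The proof of Theorem~\ref{thmRemovable} is now complete.


\section{Proof of Theorem~\ref{thmDecomposition}}
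\label{sectionDecomposition}

We repeat the separation argument with bounded functions.
If \(u \in L^\infty(\R^N)\), then \(\abs{\overline{u}} \le \norm{u}_{L^\infty(\R^N)}\) everywhere.
Moreover, \(\overline{u}\) is a Borel function, since \(t\) may be restricted to rational values in \eqref{eqUpperLimit}.

\begin{proof}[Proof of Theorem~\ref{thmDecomposition}]
The positive and negative parts of \(\mu\) inherit the hypothesis, so we may assume that \(\mu \ge 0\) and \(\mu \ne 0\).
Every \(\sigma\)-finite set is \(\mu\)-negligible, because \(\cH^{N-1}\) is Borel regular.

With \(X\) as in \eqref{eqPairing}, we embed \(Y = BV(\R^N) \cap L^\infty(\R^N)\) in the dual of \(X \times L^1(\R^N)\) by
\[
\langle u, (g, W, f) \rangle = \langle u, (g, W) \rangle + \int_{\R^N} f u \dif x.
\]
By \eqref{eqSublinear}, the set
\[
\cC = \Big\{ u \in Y : \int_{\R^N} \overline{u} \dif \mu \le 0 \Big\}
\]
is a convex cone.

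Let \((u_n)_{n \in \N}\) be a weak* convergent sequence in \(\cC\).
As in Section~\ref{sectionRemovable}, it is bounded in \(BV(\R^N)\) and in \(L^\infty(\R^N)\), its limit is some \(u \in Y\), and along a subsequence \(u_n \to u\) almost everywhere.
We may also assume that \(\overline{u}_n\) converges weakly in \(L^2(\mu)\) to a function \(h\), which then satisfies \(\int h \dif\mu \le 0\).

By Mazur's lemma, there are convex combinations \(h_n\) of \(\{\overline{u}_k : k \ge n\}\) that converge to \(h\) \(\mu\)-almost everywhere.
The same combinations \(v_n\) of the functions \(u_k\) are bounded in \(BV(\R^N)\) and converge to \(u\) Lebesgue almost everywhere.
By \eqref{eqSublinear}, they satisfy \(\overline{v}_n \le h_n\).
Applying Proposition~\ref{propLimit} to each tail of \((v_n)_{n \in \N}\), we find
\[
\overline{u} \le \limsup_{n \to \infty} \overline{v}_n \le h
\quad \text{\(\mu\)-almost everywhere.}
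\]
Hence \(u \in \cC\).

Take \(\psi \in C_c^\infty(\R^N)\) with \(\int \psi \dif\mu = 1\), so that \(\psi \notin \cC\).
Let \(\xi = (g, W, f)\) be given by Proposition~\ref{propSeparation}, normalized so that \(\langle \psi, \xi \rangle = 1\).
For every \(\varphi \in C_c^\infty(\R^N)\), the functions \(\pm\big(\varphi - (\int \varphi \dif\mu) \psi\big)\) belong to \(\cC\), whence \(\langle \varphi, \xi \rangle = \int \varphi \dif\mu\).
In other words,
\[
\mu = g + \div W + f.
\]
By subtracting a suitable function in \(C_c(\R^N)\) from \(f\) and adding it to \(g\), we can arrange that \(\norm{f}_{L^1(\R^N)} \le \epsilon\).
The vector field \eqref{eqField} then satisfies \(\mu = \div V + f\).
\end{proof}


\end{document}
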